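# Point Identification of Within-Firm Effects with Multilayered Sample Selection

Claude

*Autonomous unpublished manuscript*

**Abstract.** A training program can raise wages at a given firm, or it can move workers to firms that pay more. Without an excluded variable, the first effect is in general only bounded. This paper shows that it is point identified once wages and utilities contain a Gaussian shock, of unknown covariance, that links the wage to each margin of choice. The remaining heterogeneity may have any joint distribution with tails thinner than Gaussian. No instrument, covariate, monotonicity condition or homogeneity of effects is needed, and the number of firms is arbitrary. The entire distribution of each potential wage is identified. Under uniform versions of these conditions it can be estimated at the rate $n^{-1/2+o(1)}$, and we give finite-sample confidence sets of matching length. With known covariance and bounded heterogeneity, the minimax rate is $n^{-1/2}\exp\{\Theta(\log n/\log\log n)\}$.

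## 1. Introduction

Evaluations of job training often ask whether a program raised the wage that a worker can command. Random assignment does not settle this. A wage is recorded only for people who work, and only at the firm they chose, and training can change both decisions.

Lee (2009) dealt with the decision to work by trimming the wage distribution, building on Horowitz and Manski (1995). Kroft, Mourifié and Vayalinkal (2024, henceforth KMV) added the choice of firm. They showed that Lee's estimand mixes a within-firm effect with a sorting effect, and they derived sharp bounds on the within-firm effect. In their leading applications these bounds contain zero even when Lee's bounds are strictly positive. Their conclusion raises the possibility that structure on the unobservables, in the tradition of Heckman (1979), could deliver point identification.

Two obstacles stand in the way. Joint normality is too restrictive for most applied work, while the available ways of relaxing it rely on excluded variables or continuous covariates. In addition, the usual tail arguments break down with several firms. A firm in the middle of the job ladder may lose its best candidates to better firms and its worst to unemployment, so that selection into it is severe in both tails.

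The first contribution of this paper is an identification theorem that overcomes both obstacles (Theorem 1). Suppose the vector of potential wages and utilities is the sum of a Gaussian shock and an independent vector of heterogeneity. The heterogeneity may be any bounded random vector, with arbitrary dependence among its components. More generally, it only needs tails thinner than those of every Gaussian. Suppose also that the wage shock at a firm is correlated with the shock to each utility comparison involving that firm. Then the wage distribution of the firm's employees determines the distribution of the wage that the whole population would earn there. The argument uses one treatment arm at a time, so it places no restriction on how training changes wages or choices.

The second contribution is to show that this identification is stable (Theorem 2). One might expect an argument of this kind to yield logarithmic rates. Instead, the latent distribution is a Hölder function of the observed one, with every exponent below one. A minimum distance estimator therefore converges at the rate $n^{-1/2+o(1)}$, and inverting a confidence band gives honest intervals of the same order. The third contribution shows that this rate is essentially the best possible and that root-$n$ estimation is impossible (Theorem 3). To our knowledge, these results are new even for binary selection.

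The Gaussian component is a substantive assumption, and our conclusions concern the marginal distributions of potential wages. When gains from training differ across workers, we identify their population average at each firm but not their average within a response type. Our constants are not explicit and may be large, and we do not study computation.

Section 2 sets out the model. Section 3 examines the role of the assumptions. Section 4 presents the results on identification and inference, and Section 5 concludes. Proofs are in the Appendix.

### Related Literature

First, the paper belongs to the literature on selection without exclusion restrictions. Honoré and Hu (2020) characterize the identified set in a semiparametric binary model. Escanciano, Jacho-Chávez and Lewbel (2016), Pan and Zhang (2024), and Kim and Lee (2025) obtain point identification from nonlinearity in continuous covariates. Kim (2026) develops this approach for multilayered selection and gives root-$n$ estimators of linear outcome coefficients. Those results require continuous covariates and restrict how covariates enter. Ours require no covariates and restrict the latent distribution instead, so neither set of assumptions contains the other.

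Second, there is a literature on identification from distributional shape. Basu and Ghosh (1978) study low-dimensional normal competing risks. Heckman and Honoré (1990) identify the two-sector lognormal Roy model from one cross-section and show that the unrestricted model is not identified. The closest result to ours is by Miao, Ding and Geng (2016). For binary selection with a parametric response mechanism, they identify outcomes that are normal or follow finite normal or $t$ mixtures. We allow any number of layers and an infinite-dimensional joint distribution of outcome and selection heterogeneity, although we do not cover their mixtures with unequal variances or heavy tails.

Third, identification at infinity uses subpopulations in which selection vanishes or simplifies (Chamberlain, 1986; Andrews and Schafgans, 1998; D'Haultfœuille and Maurel, 2013). No such subpopulation need exist here.

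Finally, we borrow several tools. The differential equations for normal orthant probabilities go back to Plackett (1954) and were developed by Koyama and Takemura (2015). Proving independence of indefinite integrals by differentiation is classical (Ostrowski, 1946), and our key lemma is a quantitative argument in that spirit. Moment matching follows Lepski, Nemirovski and Spokoiny (1999) and Wu and Yang (2020). The robustness of minimum distance estimators follows Donoho and Liu (1988).

## 2. Analytical Framework

### 2.1 A parametric model of multilayered selection

Let $Z\in\{0,1\}$ be assignment to training and let $D\in\{0,1,\dots,K\}$ be the chosen firm, with $D=0$ denoting non-employment. Any covariates are held fixed throughout. KMV extend Heckman's model to

$$
Y=\alpha_dZ+U_d\ \text{ if }D=d\ge1,\qquad D=\arg\max_{0\le d\le K}\{\eta_dZ+V_d\},\tag{2.1}
$$

where $\eta_0=V_0=0$ and $Y$ is unobserved if $D=0$. The coefficient $\alpha_d$ is the within-firm effect, and the coefficients $\eta_d$ govern sorting.

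### 2.2 The general model with potential outcomes

Let $Y_{z,d}$ and $V_{z,d}$ be the wage and the utility at firm $d$ under assignment $z$, with $V_{z,0}=0$. The potential choice $D_z$ maximizes $V_{z,d}$ over $d$. We observe $Z$, the choice $D=D_Z$, and, when $D\neq0$, the wage $Y=Y_{Z,D}$.

**Assumption 1** (Random assignment). *$Z$ is independent of $\{(Y_{z,d},V_{z,d},D_z)\}_{z,d}$, and $0<\mathbb P(Z=1)<1$.*

The controlled direct effect at firm $d$, and its local version for the response type $t$, are

$$
\mathrm{CDE}(d)=\mathbb E[Y_{1,d}-Y_{0,d}],\qquad \mathrm{LCDE}(d|t)=\mathbb E[Y_{1,d}-Y_{0,d}\mid (D_0,D_1)=t].
$$

In model (2.1), both equal $\alpha_d$.

Let $W_{z,d}=(V_{z,d}-V_{z,j})_{j\ne d}\in\mathbb R^K$ collect the margins by which firm $d$ beats each rival option. Under the assumptions below, ties have probability zero. The data then reveal

$$
\mathbb P(Y\le y,\ D=d\mid Z=z)=\mathbb P(Y_{z,d}\le y,\ W_{z,d}>0),\tag{2.2}
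$$

where vector inequalities hold componentwise.

### 2.3 Distributions with a Gaussian core

Let $\Sigma$ be positive semidefinite, $\delta>0$ and $L\ge1$. Write $\mathcal G(\Sigma,\delta,L)$ for the set of laws of random vectors $\xi$ whose moment generating function is finite everywhere and satisfies

$$
\mathbb E\,e^{u'\xi}=e^{u'\Sigma u/2}A(u),\qquad |A(u)|\le Le^{\delta|u|^2}\ \text{ for all complex }u.\tag{2.3}
$$

A law has *Gaussian core* $\Sigma$ if, for every $\delta>0$, it belongs to $\mathcal G(\Sigma,\delta,L)$ for some $L$. This property is preserved by affine maps, with $\Sigma$ transforming as a covariance matrix. There are two leading examples.

(a) *Gaussian shock plus heterogeneity.* Let $\xi=B+\varepsilon$, where $\varepsilon\sim N(0,\Sigma)$ is independent of $B$ and $\mathbb Ee^{\lambda|B|^2}<\infty$ for all $\lambda$. Then $A(u)=\mathbb Ee^{u'B}$. Since $|u||B|\le\delta|u|^2+|B|^2/(4\delta)$, we may take $L=\mathbb Ee^{|B|^2/(4\delta)}$.

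(b) *Hermite series.* Let $\xi$ have a density equal to a polynomial of any degree times a $N(\mu,\Sigma)$ density, in the manner of Gallant and Nychka (1987). Then $A(u)$ is a polynomial times $e^{u'\mu}$.

**Assumption 2** (Gaussian core). *For each $z$, the vector $(Y_{z,d},W_{z,d})$ has a Gaussian core $\Sigma_{z,d}$.*

Partition a core according to the wage and the margins:

$$
\Sigma=\begin{pmatrix}\sigma^2&c'\\ c&\Gamma\end{pmatrix}.
$$

We call $\Sigma$ *relevant* if $\Gamma$ is positive definite and no entry of $c$ is zero. This implies $\sigma>0$. The matrix $\Sigma$ itself may be singular, as in the pure Roy model.

**Assumption 3** (Relevance). *For each $z$, the matrix $\Sigma_{z,d}$ is relevant.*

The cores are unknown and may differ across arms. When the wage and utility shocks have a positive definite covariance matrix, Assumption 3 excludes only finitely many hyperplanes of such matrices.

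## 3. The Role of the Assumptions

Consider two firm types, $\ell$ and $h$. Let $S,e_1,\dots,e_4$ be independent standard normal variables, and in one arm let

$$
Y_\ell=S+e_1,\qquad Y_h=2S+e_2,\qquad V_\ell=S+e_3,\qquad V_h=2S+e_4 .
$$

For firm $\ell$, the margins are $(V_\ell,\,V_\ell-V_h)$ and $c=(1,-1)'$. Hence $\mathbb P(D=\ell\mid Y_\ell=y)\to0$ as $y\to+\infty$ and as $y\to-\infty$. Neither tail of the observed wage distribution is free of selection. Nevertheless, Assumptions 2 and 3 hold for both firms. They continue to hold after we add to these four variables any bounded random vector independent of the shocks.

The next result shows that relevance cannot be dropped, and that "for every $\delta$" in the definition of a core cannot be replaced by "for some $\delta$."

**Proposition 1.** *Let $K=1$. There are laws of $(Y_{z,1},W_{z,1})$ that give the same observed distribution and whose mean wages fill an interval. Each of them can be written as $B+\varepsilon$, with independent summands, in both of the following ways:*

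*(i) $B$ is bounded and $\varepsilon\sim N(0,I)$;*

*(ii) $B$ is sub-Gaussian and $\varepsilon$ is Gaussian with a relevant covariance matrix.*

Every latent distribution is a weak limit of distributions satisfying Assumptions 2 and 3: truncate it and add a small Gaussian shock. These assumptions therefore become informative in finite samples only when they are made quantitative, as in Section 4.3. A researcher unwilling to do so should report bounds.

## 4. Point Identification in the Multilayered Sample Selection Model

Fix an arm and a firm, and drop their subscripts. Let $Q$ be the law of $(Y^*,W)\in\mathbb R^{1+m}$, where $Y^*$ is the potential wage. In our application $m=K$. By (2.2), the data reveal

$$
H_Q(y)=Q(Y^*\le y,\ W>0)\qquad\text{and}\qquad M_Q(t)=\mathbb E_Q\big[e^{tY^*}1\{W>0\}\big].
$$

Let $\Delta(Q,\tilde Q)$ be the total variation distance between the laws of $Y^*$ under $Q$ and $\tilde Q$, plus the absolute difference of their means.

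We proceed in two steps. The first expands $M_Q$ in a finite family of functions, with the distribution of $Y^*$ encoded in one of the coefficients. The second shows that this coefficient can be recovered stably.

### 4.1 Step 1: An expansion of the observed distribution

Let $\Psi$ be the distribution function of $N(0,\Gamma)$, extended to an entire function on $\mathbb C^m$. For $S\subseteq\{1,\dots,m\}$, put $\partial_S=\prod_{j\in S}\partial/\partial x_j$ and

$$
F_S(t)=e^{\sigma^2t^2/2}(\partial_S\Psi)(tc),\qquad w_S=\sigma^2-c_S'\Gamma_S^{-1}c_S .
$$

We call $w_S$ the *weight* of $F_S$. It is the variance of the wage shock given the shocks to the margins in $S$. Write $A(t,0)=\sum_kA_kt^k$, so that $\mathbb E_Qe^{tY^*}=e^{\sigma^2t^2/2}\sum_kA_kt^k$. Let $\phi_\sigma$ be the $N(0,\sigma^2)$ density.

**Lemma 1** (Expansion). *Let $\Sigma$ be relevant.*

*(i) We have $F_\emptyset(0)>0$, and $w_S<w_\emptyset=\sigma^2$ for all $S\neq\emptyset$. There are constants $a_{S,j}$, which vanish unless $w_{S\cup\{j\}}<w_S$, such that*

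$$
F_S'=w_S\,tF_S+\sum_{j\notin S}a_{S,j}F_{S\cup\{j\}}.
$$

*Moreover, there is a constant $C=C(\Sigma)$ such that the following hold for all integers $N\ge1$, all $\delta\le1/C$, all $L\ge1$ and all $Q\in\mathcal G(\Sigma,\delta,L)$.*

*(ii) $W$ has a density. There are polynomials $P_S$ of degree at most $N$, with $P_\emptyset(t)=\sum_{k\le N}A_kt^k$, such that*

$$
\Big|M_Q(t)-\sum_SP_S(t)F_S(t)\Big|\le L(C\delta)^{N/2}e^{C|t|^2}\qquad\text{for all }t\in\mathbb C .
$$

*(iii) $Y^*$ has a density, whose $L^1$ distance from $\sum_{k\le N}A_k(-1)^k\phi_\sigma^{(k)}$ is at most $L(C\delta)^{N/2}$.*

Dependence between wage heterogeneity and choice heterogeneity affects only the polynomials $P_S$ with $S\neq\emptyset$. By relevance, all of these multiply functions of weight strictly below $\sigma^2$.

### 4.2 Step 2: Separating the wage distribution from selection

For a power series $f=\sum_jf_jt^j$ and an integer $N\ge1$, define

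$$
[f]_N=\sum_{j=0}^N|f_j|\,N^{j/2}.
$$

For a vector of series, $[\,\cdot\,]_N$ is the sum over components. The next lemma is the main technical result.

**Lemma 2** (Quantitative independence). *Let $F_1,\dots,F_r$ be entire functions with real weights $w_1,\dots,w_r$, and suppose that*

$$
F_i'=w_i\,tF_i+\sum_{k:\,w_k<w_i}\theta_{ik}F_k
$$

*for constants $\theta_{ik}$. Suppose that the functions sharing any given weight are linearly independent over the constants. Then there is an integer $C$ such that, for all $N\ge1$ and all polynomials $P_1,\dots,P_r$ of degree at most $N$,*

$$
\sum_i[P_i]_N\le C^N\Big[\sum_iP_iF_i\Big]_{CN}.
$$

Recovering the coefficients of degree $N$ thus costs a factor $C^N$. By Lemma 1, truncating at degree $N$ causes an error of order $(C\delta)^{N/2}$, and $\delta$ can be taken as small as we like. Applying Lemma 2 to the functions generated by two different cores gives the following inequality.

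**Lemma 3.** *Let $\Sigma$ and $\tilde\Sigma$ be relevant, possibly of different sizes. There is an integer $C=C(\Sigma,\tilde\Sigma)\ge2$ such that, for all $N\ge1$, $\delta\le1/C$, $L\ge1$, $Q\in\mathcal G(\Sigma,\delta,L)$ and $\tilde Q\in\mathcal G(\tilde\Sigma,\delta,L)$,*

$$
\Delta(Q,\tilde Q)\le L\,C^N\Big([M_Q-M_{\tilde Q}]_{CN}+L\delta^{N/2}\Big).
$$

**Theorem 1** (Point identification). *Let $Q$ and $\tilde Q$ have relevant Gaussian cores, which may differ in value and in size. If $H_Q=H_{\tilde Q}$, then $Y^*$ has the same law under $Q$ and $\tilde Q$.*

*Consequently, under Assumptions 1–3, the distributions of $Y_{0,d}$ and $Y_{1,d}$ are point identified. So are $\mathrm{CDE}(d)$ and all quantile treatment effects at firm $d$.*

The theorem holds for every relevant core, with no further genericity condition. It uses only the employees of firm $d$ and their population share. Since the two cores may differ in size, the researcher need not know how many rival options there are.

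**Corollary 1.** *In model (2.1), suppose Assumptions 1–3 hold for every firm. Then each $\alpha_d$ is point identified. So are every $\mathrm{LCDE}(d|t)$ and the natural direct effect among those who work when trained,*

$$
\mathbb E[Y_{1,D_1}-Y_{0,D_1}\mid D_1>0]=\sum_{d=1}^K\alpha_d\,\mathbb P(D=d\mid D>0,Z=1).
$$

In model (2.1), the adjusted wage $Y-\alpha_DZ$ is the untrained wage at the chosen firm. Under Lee's monotonicity condition, his bounds applied to the adjusted wage therefore bound the sorting effect alone.

### 4.3 Inference

Let $\mathcal S$ be a compact set of relevant matrices of size $1+m$, and let $L(\cdot):(0,1]\to[1,\infty)$ be any function. Define

$$
\mathcal Q=\bigcup_{\Sigma\in\mathcal S}\ \bigcap_{0<\delta\le1}\mathcal G(\Sigma,\delta,L(\delta)).
$$

For example, the choice $L(\delta)=e^{R^2/(4\delta)}$ covers all laws of $B+\varepsilon$ with $|B|\le R$ and an unknown shock covariance in $\mathcal S$.

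**Theorem 2** (Stability). *For every $\gamma\in(0,1)$ there is a constant $C=C(\mathcal S,L(\cdot),\gamma)$ such that*

$$
\Delta(Q,\tilde Q)\le C\,\|H_Q-H_{\tilde Q}\|_\infty^{1-\gamma}\qquad\text{for all }Q,\tilde Q\in\mathcal Q .
$$

Suppose we have $n$ independent observations from the arm. Let $\hat H(y)=n^{-1}\sum_i1\{Y_i\le y,\ D_i=d\}$, and let $\hat Q$ minimize $\|\hat H-H_Q\|_\infty$ over $\mathcal Q$ to within $n^{-1/2}$. It can be chosen measurably from a countable subfamily whose functions $H_Q$ are dense. For $\tau\in(0,1)$, put

$$
I_n=\Big\{\mathbb E_QY^*:\ Q\in\mathcal Q,\ \|\hat H-H_Q\|_\infty\le\sqrt{\log(2/\tau)/(2n)}\Big\}.
$$

**Corollary 2.** *For every $\gamma\in(0,1)$ there is a constant $C$ such that the following hold for all $n$.*

*(i) $\sup_{Q\in\mathcal Q}\mathbb E\,\Delta(\hat Q,Q)\le Cn^{-(1-\gamma)/2}$.*

*(ii) For every $Q\in\mathcal Q$, the set $I_n$ contains $\mathbb E_QY^*$ with probability at least $1-\tau$. Its diameter never exceeds $C\{\log(2/\tau)/n\}^{(1-\gamma)/2}$.*

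*(iii) Suppose the true latent law is only within total variation distance $\kappa$ of $\mathcal Q$. Then the expected total variation error of the estimated law of $Y^*$ is at most $C(\kappa+n^{-1/2})^{1-\gamma}$.*

Neither procedure depends on $\gamma$. Differencing across arms gives an estimator of $\mathrm{CDE}(d)$ with error $n^{-1/2+o(1)}$ and a confidence set of level $1-2\tau$. Part (iii) shows that the conclusions change continuously when the Gaussian core holds only approximately.

The loss relative to $n^{-1/2}$ is unavoidable, even when the covariance is known. Let $\Omega$ be a positive definite covariance matrix for the $K$ wages and $K$ utilities, whose implied core for firm $d$ is relevant. Let $\mathcal P(\Omega,R)$ be the set of models in which, in each arm, the vector of wages and utilities equals $B_z+\varepsilon_z$. Here $|B_z|\le R$, and $\varepsilon_z\sim N(0,\Omega)$ is independent of $B_z$.

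**Theorem 3** (Minimax rate). *Fix $\Omega$ and $R>0$, and suppose that $(Y,D)$ is observed for $n$ individuals in each arm. There are constants $0<c_0<C_0$ such that, for all large $n$,*

$$
\frac{e^{c_0\log n/\log\log n}}{\sqrt n}\ \le\ \inf_{\hat\vartheta}\ \sup_{\mathcal P(\Omega,R)}\mathbb E\,\big|\hat\vartheta-\mathrm{CDE}(d)\big|\ \le\ \frac{e^{C_0\log n/\log\log n}}{\sqrt n},
$$

*where the infimum is over all estimators.*

The lower bound also applies to every larger model. With an unknown covariance in a compact relevant set containing such an $\Omega$, the minimax rate is therefore $n^{-1/2+o(1)}$, and it is not $O(n^{-1/2})$.

## 5. Conclusion

A Gaussian shock that links wages to each margin of choice is enough to identify within-firm effects, whatever thin-tailed heterogeneity accompanies it. The effects can then be estimated at nearly the parametric rate, with no excluded variable. The same argument applies to a single cross-section from a Roy model with many sectors, and to outcomes that are observed only after several selection hurdles.

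Two questions remain open. One is the exact subpolynomial factor in the minimax rate when the covariance is unknown. The other is the size of the constants, which determines how much the method can add to the bounds in samples of the usual size.

## Appendix A. Proofs of the Main Results

Throughout, $C$ denotes a constant that may change from line to line. It never depends on $N$, $\delta$, $L$ or the sample size. We use four properties of $[\,\cdot\,]_N$.

- **(N1)** $[fg]_N\le[f]_N[g]_N$.
- **(N2)** $[f]_N$ is nondecreasing in $N$. If $f$ is a polynomial of degree at most $N$ and $N'\ge N$, then $[f]_{N'}\le(N'/N)^{N/2}[f]_N\le e^{N'/2}[f]_N$.
- **(N3)** $[f^{(k)}]_N\le(N+k)^{k/2}[f]_{N+k}$.
- **(N4)** If $|f(t)|\le Le^{b|t|^2}$ on $\mathbb C$, then $[f]_N\le2Le^{4bN}$.

The first two are immediate. For (N3), note that the $j$th coefficient of $f^{(k)}$ has modulus at most $(N+k)^k|f_{j+k}|$ when $j\le N$. Property (N4) is Cauchy's estimate on the circle $|t|=2\sqrt N$.

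### A.1 Proof of Proposition 1

Let $\varepsilon\sim N(0,I)$ and $p\in(1/4,3/4)$, and write $\Phi$ for the standard normal distribution function. Let $B$ equal $\big(1,\Phi^{-1}(1/(4p))\big)$ with probability $p$, and $\big(0,\Phi^{-1}(1/(4-4p))\big)$ otherwise. The observed subdensity of wages is $\{\phi_1(y)+\phi_1(y-1)\}/4$ for every $p$, whereas the mean wage is $p$. This gives (i).

For (ii), write

$$
I=\begin{pmatrix}3/4&1/4\\1/4&3/4\end{pmatrix}+\frac14\begin{pmatrix}1&-1\\-1&1\end{pmatrix}.
$$

The first matrix is relevant. Absorb into $B$ an independent Gaussian vector with the second covariance. ∎

### A.2 Proof of Lemma 1

*Part (i).* Let $(\varepsilon_0,\varepsilon_1,\dots,\varepsilon_m)\sim N(0,\Sigma)$, and write $\phi_\Gamma$ for the $N(0,\Gamma)$ density. Conditioning on $\varepsilon_S$ gives

$$
\partial_S\Psi(x)=\phi_{\Gamma_S}(x_S)\,\Psi_S\big(x_{S^c}-\Gamma_{S^cS}\Gamma_S^{-1}x_S\big),
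$$

where $\Psi_S$ is a centered normal distribution function, equal to one if $S^c$ is empty. Differentiating in $x_S$ gives

$$
\nabla_S\,\partial_S\Psi=-\Gamma_S^{-1}x_S\,\partial_S\Psi-\Gamma_S^{-1}\Gamma_{SS^c}\,\nabla_{S^c}\,\partial_S\Psi.\tag{A.1}
$$

The entries of $\nabla_{S^c}\partial_S\Psi$ are the functions $\partial_{S\cup\{j\}}\Psi$ for $j\notin S$. The chain rule along $x=tc$ now yields the differential equation, with

$$
a_{S,j}=c_j-\Gamma_{jS}\Gamma_S^{-1}c_S=\operatorname{Cov}(\varepsilon_0,\varepsilon_j\mid\varepsilon_S).
$$

Since $w_S=\operatorname{Var}(\varepsilon_0\mid\varepsilon_S)$, we have

$$
w_{S\cup\{j\}}=w_S-a_{S,j}^2/\operatorname{Var}(\varepsilon_j\mid\varepsilon_S).
$$

So the weight falls strictly whenever $a_{S,j}\ne0$. For $j\in S$, we have $w_S\le\sigma^2-c_j^2/\Gamma_{jj}<\sigma^2$. Finally, $F_\emptyset(0)=\Psi(0)>0$.

*Part (ii).* Write $A(t,s)=\sum_{k,\beta}A_{k,\beta}t^ks^\beta$, where $\beta$ is a multi-index, and let $q=k+|\beta|\ge1$. Cauchy's estimate on the polydisc of radius $\{q/(2\delta(m+1))\}^{1/2}$ gives

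$$
|A_{k,\beta}|\le L\{2e(m+1)\delta/q\}^{q/2}.\tag{A.2}
$$

Let $b=\|\Gamma^{-1}\|$. For complex $x$, we have $\int|\phi_\Gamma(w-x)|\,dw\le e^{b|x|^2/2}$. Cauchy's formula in $x$ with radius $\sqrt q$, together with $\beta!\le q^{|\beta|}$, then gives

$$
\int\big|\partial_x^\beta\phi_\Gamma(w-x)\big|\,dw\le q^{|\beta|/2}e^{b|x|^2+bmq}.
$$

Also $|t|^k\le q^{k/2}e^{|t|^2/2}$, and at most $(m+1)^q$ pairs $(k,\beta)$ have total degree $q$. Consider the series

$$
g_t(w)=e^{\sigma^2t^2/2}\sum_{k,\beta}A_{k,\beta}\,t^k\,\partial_x^\beta\phi_\Gamma(w-x)\big|_{x=tc}.
$$

By the preceding bounds, its terms of total degree $q$ have combined $L^1(dw)$ norm at most $L(C\delta)^{q/2}e^{C|t|^2}$. If $C\delta\le1/4$, the series converges in $L^1$, and its tail beyond degree $N$ has norm at most $L(C\delta)^{N/2}e^{C|t|^2}$.

For purely imaginary $s$, termwise integration gives

$$
\int e^{s'w}g_t(w)\,dw=e^{\sigma^2t^2/2+ts'c+s'\Gamma s/2}A(t,s)=\mathbb E_Qe^{tY^*+s'W}.
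$$

Hence $g_t$ is the density of the complex measure $\mathbb E_Q[e^{tY^*};W\in dw]$. In particular, $g_0$ is a density of $W$. Integrating over $w>0$ gives

$$
M_Q(t)=e^{\sigma^2t^2/2}\sum_{k,\beta}A_{k,\beta}\,t^k(\partial^\beta\Psi)(tc),
$$

with the same tail bound.

By (A.1) and induction, for $\beta\ne0$ the derivative $\partial^\beta\Psi$ is a combination of the functions $\partial_S\Psi$ with $S\ne\emptyset$. The coefficients are polynomials of degree at most $|\beta|$. The terms of total degree at most $N$ can therefore be collected as $\sum_SP_SF_S$ with $\deg P_S\le N$. Only the terms with $\beta=0$ contribute to $P_\emptyset$.

*Part (iii).* The Hermite representation of derivatives and the Cauchy–Schwarz inequality give $\|\phi_\sigma^{(k)}\|_{L^1}\le\sigma^{-k}\sqrt{k!}$. By (A.2), for small $\delta$ the series $\sum_kA_k(-1)^k\phi_\sigma^{(k)}$ converges in $L^1$ with the stated tail bound. Its Fourier transform is that of $Y^*$. ∎

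### A.3 Proof of Lemma 2

We use induction on the number of distinct weights. The claim is vacuous for an empty family. By Gronwall's inequality along rays, $|F_i(t)|\le Ce^{C|t|^2}$.

Let $\bar w$ be the largest weight. Multiplying every $F_i$ by $e^{-\bar wt^2/2}$ subtracts $\bar w$ from every weight. By (N1) and (N4), this affects only the constant in the conclusion. We may therefore assume $\bar w=0$.

Write the system as $F'=(t\Lambda+\Theta)F$, where $\Lambda$ is the diagonal matrix of weights. Split vectors into a block $+$ of weight zero and a block $-$ of negative weights. The block $F^-$ satisfies the hypotheses of the lemma on its own, with one weight fewer. If it is empty, the statements about it below are vacuous.

For a row vector $P$ of polynomials, define

$$
\mathcal DP=P'+P(t\Lambda+\Theta).
$$

Then $(PF)'=(\mathcal DP)F$ and $\mathcal D(tP)=P+t\mathcal DP$. The operator $\mathcal D$ raises degrees by at most one, and

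$$
(\mathcal DP)^+=(P^+)',\qquad(\mathcal DP)^-=tP^-\Lambda^-+(P^-)'+P^-\Theta^{--}+P^+\Theta^{+-}.\tag{A.3}
$$

Fix $P$ of degree at most $N$ and put $f=PF$. In this proof, $X\lesssim X'$ means $X\le C^NX'$, and $[f]$ means $[f]_{CN}$. In both cases $C$ depends only on the family $F$.

*Removing the top block.* Let $U=\mathcal D^{N+1}P$. By (A.3), $U^+=0$, so $U^-F^-=f^{(N+1)}$. Also $\deg U\le2N+1\le4N$. The induction hypothesis and (N3) give

$$
[U]_{4N}\lesssim N^{N/2}[f].\tag{A.4}
$$

*Isolating one coefficient.* Write $P^+=\sum_kP_k^+t^k$. For $0\le k\le N$, define

$$
R_k=\sum_{j=0}^{N-k}\frac{(-t)^j}{j!}\,\mathcal D^{k+j}P,\qquad\text{so that }\deg R_k\le3N.
$$

By Taylor's formula, $R_k^+$ is the constant vector $k!\,P_k^+$. When $\mathcal D$ is applied, the sum telescopes:

$$
\mathcal DR_k=\frac{(-t)^{N-k}}{(N-k)!}\,U .
$$

Using (A.4) and $N^{N-k}/(N-k)!\le e^N$, we obtain

$$
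[\mathcal DR_k]_{4N}\lesssim N^{k/2}[f].\tag{A.5}
$$

*Bounding the lower block of $R_k$.* For a polynomial vector $X=\sum_jX_jt^j$, let $|X|_\rho=\sum_j\|X_j\|_1\rho^j$. Let $\lambda>0$ be the smallest modulus of a negative weight, and let $a$ be the largest absolute row sum of $\Theta$.

Apply (A.3) to $R_k$. The term $R_k^+\Theta^{+-}$ is constant, and the term $tR_k^-\Lambda^-$ has no constant part. Discarding constant parts therefore gives

$$
|\mathcal DR_k|_\rho\ge(\lambda\rho-3N/\rho-a)\,|R_k^-|_\rho .
$$

Take $\rho=b\sqrt N$, where $b\ge2$ is fixed so that $\lambda b-3/b-a\ge1$. Then, by (A.5),

$$
[R_k^-]_{4N}\le|R_k^-|_\rho\le|\mathcal DR_k|_\rho\le b^{4N}[\mathcal DR_k]_{4N}\lesssim N^{k/2}[f].\tag{A.6}
$$

*Bounding the top block.* The components of $F^+$ are linearly independent. So are their Taylor polynomials of some fixed degree $J\ge4$. Hence

$$
k!\,\|P_k^+\|_1\le C\,[R_k^+F^+]_{JN}\le C\big([R_kF]_{JN}+[R_k^-F^-]_{JN}\big).
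$$

The second term is $\lesssim N^{k/2}[f]$ by (A.6), (N1), (N2) and (N4). For the first term, note that $R_kF=\sum_{j\le N-k}(-t)^jf^{(k+j)}/j!$. By (N1) and (N3),

$$
[R_kF]_{JN}\le\{(J+1)N\}^{k/2}\sum_{j\ge0}\frac{\{(J+1)N\}^j}{j!}\,[f]_{(J+1)N}\lesssim N^{k/2}[f].
$$

These bounds are uniform in $k$. It follows that

$$
[P^+]_N=\sum_{k\le N}\|P_k^+\|_1N^{k/2}\lesssim\sum_{k\le N}\frac{N^k}{k!}\,[f]\lesssim[f].
$$

*Conclusion.* We have $P^-F^-=f-P^+F^+$. The induction hypothesis, together with (N1), (N2) and (N4), gives $[P^-]_N\lesssim[f]+[P^+]_N\lesssim[f]$. ∎

### A.4 Proof of Lemma 3

Assume without loss of generality that $\sigma\ge\tilde\sigma$. Apply Lemma 1 to both laws, and put

$$
f=\sum_SP_SF_S-\sum_S\tilde P_S\tilde F_S .
$$

Pool the two families $\{F_S\}$ and $\{\tilde F_S\}$. For each weight, choose a basis among the functions of that weight, and include $F_\emptyset$ in the basis for the weight $\sigma^2$. Every function in the pool is a constant combination of basis functions of the same weight. By Lemma 1(i), the basis therefore satisfies the hypotheses of Lemma 2. The basis depends only on $(\Sigma,\tilde\Sigma)$.

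By relevance, the only functions in the pool that can have weight $\sigma^2$ are $F_\emptyset$ and $\tilde F_\emptyset$. If $\tilde\sigma=\sigma$ and $\tilde F_\emptyset$ is proportional to $F_\emptyset$, define $\lambda$ by $\tilde F_\emptyset=\lambda F_\emptyset$. Otherwise, put $\lambda=0$. When $f$ is written in the basis, the coefficient of $F_\emptyset$ is $P_\emptyset-\lambda\tilde P_\emptyset$. Lemma 2, Lemma 1(ii) and (N4) give

$$
[P_\emptyset-\lambda\tilde P_\emptyset]_N\le C^N\mathcal E,\qquad\text{where }\ \mathcal E=[M_Q-M_{\tilde Q}]_{CN}+L\delta^{N/2}.\tag{A.7}
$$

Suppose first that $\lambda\ne1$. Since $P_\emptyset(0)=\tilde P_\emptyset(0)=1$, inequality (A.7) gives $|1-\lambda|\le C^N\mathcal E$. We have $\mathbb E_QY^*=A_1$, and Cauchy's estimate gives $|A_1|\le eL$. The same holds for $\tilde Q$. Thus

$$
\Delta(Q,\tilde Q)\le7L\le7L\,|1-\lambda|^{-1}C^N\mathcal E .
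$$

This is the claim, because $\lambda$ depends only on the two cores.

Suppose next that $\lambda=1$, so that $\sigma=\tilde\sigma$. The difference of means is $|A_1-\tilde A_1|\le[P_\emptyset-\tilde P_\emptyset]_N$. For $k\le N$, we have $\|\phi_\sigma^{(k)}\|_{L^1}\le\sigma^{-k}N^{k/2}$. By Lemma 1(iii), the $L^1$ distance between the two densities of $Y^*$ is therefore at most

$$
\max(1,\sigma^{-N})\,[P_\emptyset-\tilde P_\emptyset]_N+2L(C\delta)^{N/2}.
$$

The claim follows from (A.7). ∎

### A.5 Proofs of Theorem 1 and Corollary 1

Let $C$ be the constant in Lemma 3. Fix $\delta<C^{-2}$, and choose an $L$ that works for both laws at this $\delta$. If $H_Q=H_{\tilde Q}$, then $M_Q=M_{\tilde Q}$, and Lemma 3 gives

$$
\Delta(Q,\tilde Q)\le L^2(C^2\delta)^{N/2}\qquad\text{for every }N.
$$

Letting $N\to\infty$ proves the first assertion.

By Lemma 1(ii), $W_{z,d}$ has a density. Hence $\{D_z=d\}=\{W_{z,d}>0\}$ almost surely, and Assumption 1 gives (2.2). The second assertion follows by applying the first in each arm.

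In model (2.1), $Y_{1,d}-Y_{0,d}=\alpha_d$ for every individual. This gives Corollary 1. ∎

### A.6 Proofs of Theorem 2 and Corollary 2

*A fixed pair of cores.* Fix $\Sigma,\tilde\Sigma\in\mathcal S$ and $\gamma\in(0,1/2)$, and let $C$ be the constant in Lemma 3. Take $\delta\le1/C$, $Q\in\mathcal G(\Sigma,\delta,L)$ and $\tilde Q\in\mathcal G(\tilde\Sigma,\delta,L)$. Put $G=H_Q-H_{\tilde Q}$ and $\epsilon=\|G\|_\infty\le1$.

By (2.3) and Chernoff's bound, both laws satisfy $\mathbb P(|Y^*|\ge y)\le2Le^{-y^2/C_1}$ for $y\ge0$, with $C_1=2\max(\sigma^2,\tilde\sigma^2)+4$. Integration by parts gives

$$
M_Q(t)-M_{\tilde Q}(t)=G(\infty)+t\int_0^\infty e^{ty}\{G(\infty)-G(y)\}\,dy-t\int_{-\infty}^0e^{ty}G(y)\,dy .
$$

In each integral, the factor multiplying $e^{ty}$ has modulus at most

$$
\min\big(2\epsilon,\ 4Le^{-y^2/C_1}\big)\le4L\epsilon^{1-\gamma}e^{-\gamma y^2/C_1}.
$$

Hence $|M_Q(t)-M_{\tilde Q}(t)|\le L\epsilon^{1-\gamma}C_2e^{C_2|t|^2}$. By (N4) and Lemma 3,

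$$
\Delta(Q,\tilde Q)\le L^2C_3^N\big(\epsilon^{1-\gamma}+\delta^{N/2}\big).
$$

Here $C_2$ and $C_3>1$ depend only on $(\Sigma,\tilde\Sigma,\gamma)$.

Now set $\delta=\min(1/C,\ C_3^{-2/\gamma})$. If $\epsilon>0$, let $N$ be the smallest positive integer with $\delta^{N/2}\le\epsilon$. Then $C_3^N\le C_3\epsilon^{-\gamma}$, and so

$$
\Delta(Q,\tilde Q)\le2C_3L^2\epsilon^{1-2\gamma}.\tag{A.8}
$$

If $\epsilon=0$, the same bound follows by letting $N\to\infty$.

*Uniformity.* Suppose $\|\Sigma_1-\Sigma\|<\delta$. Then $|e^{u'(\Sigma_1-\Sigma)u/2}|\le e^{\delta|u|^2/2}$, and therefore

$$
\mathcal G(\Sigma_1,\delta/2,L)\subseteq\mathcal G(\Sigma,\delta,L).
$$

Thus (A.8) holds, with $L=L(\delta/2)$, for all pairs of laws in $\mathcal Q$ whose cores lie within $\delta$ of $\Sigma$ and $\tilde\Sigma$ respectively. The radius $\delta$ depends only on $(\Sigma,\tilde\Sigma,\gamma)$. Finitely many such neighborhoods cover the compact set $\mathcal S\times\mathcal S$. Taking the largest constant and replacing $2\gamma$ by $\gamma$ proves Theorem 2.

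*Corollary 2.* The Dvoretzky–Kiefer–Wolfowitz inequality in the form of Massart (1990) states that an empirical distribution function differs from the true one by more than $x$, in the supremum norm, with probability at most $2e^{-2nx^2}$. Apply it to the variable that equals $Y$ if $D=d$ and $+\infty$ otherwise. This gives the coverage claim in (ii), and it gives $\mathbb E\|\hat H-H\|_\infty\le2n^{-1/2}$ for the true subdistribution $H$. The diameter bound in (ii) follows from Theorem 2 and the triangle inequality.

If the true law is within total variation distance $\kappa$ of some $Q\in\mathcal Q$, then

$$
\|H_{\hat Q}-H_Q\|_\infty\le2\|\hat H-H\|_\infty+2\kappa+n^{-1/2}.
$$

Theorem 2 and Jensen's inequality give (i) when $\kappa=0$. Adding the distance $\kappa$ from $Q$ to the true law gives (iii). ∎

### A.7 Proof of Theorem 3

Let $\Sigma$ be the core for firm $d$ implied by $\Omega$. The linear map from the $K$ utilities to the margins $W$ is invertible, so $\Sigma$ is positive definite. Constants in this proof may depend on $\Omega$ and $R$.

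**Upper bound.** In each arm, the law of $(Y^*,W)$ lies in the set $\mathcal Q_0$ of laws of $B+\varepsilon$ with $\varepsilon\sim N(0,\Sigma)$ and $|B|\le R_1$, for a constant $R_1$. Apply Lemma 3 with $\delta=1/N$ and $L=e^{R_1^2N/4}$. For large $N$ and all $Q,\tilde Q\in\mathcal Q_0$,

$$
\Delta(Q,\tilde Q)\le C^N\big([M_Q-M_{\tilde Q}]_J+N^{-N/2}\big),\qquad J=CN.
$$

Let $\hat M(t)=n^{-1}\sum_ie^{tY_i}1\{D_i=d\}$, and let $\hat Q$ minimize $[\hat M-M_Q]_J$ over $\mathcal Q_0$ to within $n^{-1/2}$. On $\mathcal Q_0$ we have $\mathbb E|Y^*|^{2j}\le(Cj)^j$. Therefore

$$
\mathbb E[\hat M-M_Q]_J\le n^{-1/2}\sum_{j\le J}\frac{J^{j/2}(Cj)^{j/2}}{j!}\le n^{-1/2}e^{CJ}.
$$

It follows that $\mathbb E\,\Delta(\hat Q,Q)\le C^N(n^{-1/2}+N^{-N/2})$. Take $N=\lceil2\log n/\log\log n\rceil$, so that $N^N\ge n$ for large $n$. Differencing the estimated means across arms proves the upper bound.

**Lower bound.** In this part, $\xi=(Y^*,W)\sim N(0,\Sigma)$ has density $\phi_\Sigma(y,w)$, and $\|\cdot\|$ is the $L^2$ norm under this law.

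*A nearly invisible perturbation.* Let $h_j$ be the orthonormal Hermite polynomials. Put $v=c'\Gamma^{-1}c$, $\rho=\sqrt v/\sigma\in(0,1)$ and $\zeta=c'\Gamma^{-1}W/\sqrt v$. Mehler's formula gives $\mathbb E[h_j(Y^*/\sigma)\mid W]=\rho^jh_j(\zeta)$.

For a linear function $\ell(w)=a'w$, to be chosen shortly, define

$$
g_0(y)=\mathbb P(W>0\mid Y^*=y),\qquad g_1(y)=\mathbb E[\ell(W)1\{W>0\}\mid Y^*=y].
$$

By Mehler's formula and the Cauchy–Schwarz inequality, the $j$th coefficients of $g_0$ and $g_1$ in the basis $h_j(y/\sigma)$ are at most $C\rho^j$ in modulus. Let $g_{0,N}$ and $g_{1,N}$ be the partial sums up to degree $N\ge1$. Define

$$
r_N(y,w)=g_{1,N}(y)-g_{0,N}(y)\,\ell(w),\qquad s_N=-\phi_\Sigma^{-1}\,\partial_y(r_N\phi_\Sigma).
$$

Then $s_N$ is a polynomial of degree at most $N+2$.

Since $\mathbb E[\ell(W)\mid Y^*]$ is linear in $Y^*$, Gaussian integration by parts gives

$$
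\mathbb E\,r_N=\mathbb E\big[1\{W>0\}\{\ell(W)-\mathbb E[\ell(W)\mid Y^*]\}\big]=a'(\Gamma-cc'/\sigma^2)\nabla\Psi(0).
$$

The matrix is nonsingular and $\nabla\Psi(0)\ne0$. We choose $a$ so that $\mathbb E\,r_N=1$ for all $N\ge1$.

The Hermite recurrences give $\|r_j-r_{j-1}\|+\|s_j-s_{j-1}\|\le Cj^2\rho^j$. Hence $r_N\to g_1-g_0\ell$ in $L^2$, and there are a function $s$ and a constant $c_1>0$ with $\|s_N-s\|\le Ce^{-c_1N}$. For every smooth $\psi$ with compact support,

$$
\mathbb E[\psi(Y^*)1\{W>0\}s_N]=\mathbb E[\psi'(Y^*)1\{W>0\}r_N]\longrightarrow\mathbb E[\psi'(Y^*)(g_1g_0-g_0g_1)]=0 .
$$

Therefore

$$
\int_{w>0}s\,\phi_\Sigma\,dw=0\quad\text{for almost every }y.\tag{A.9}
$$

*Realizing the perturbation by bounded heterogeneity.* For $u=(u_0,\dots,u_m)$, define

$$
T(u)=e^{-u'\Sigma u/2}\,\mathbb E[s_Ne^{u'\xi}]=\sum_\beta T_\beta u^\beta .
$$

This is a polynomial of degree at most $N+2$, and $s_N\phi_\Sigma=\sum_\beta T_\beta(-\partial)^\beta\phi_\Sigma$. Integration by parts gives $\mathbb E[s_Ne^{u'\xi}]=u_0\,\mathbb E[r_Ne^{u'\xi}]$. Hence $T_\beta=0$ whenever $\beta_0=0$, and the coefficient of $u_0$ is one.

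Since $\|s_N\|\le C$, we have $|T(u)|\le Ce^{C|u|^2}$. Cauchy's estimate with radius $\sqrt N$ then gives

$$
\sum_\beta\beta!\,|T_\beta|\le C^NN^{N/2}.
$$

Fix a small $R_2>0$, and take $3N+1$ equally spaced nodes spanning $[0,R_2]$. For $0\le k\le3N$, let $\nu_k$ be the signed measure whose mass at each node is the coefficient of $x^k$ in that node's Lagrange polynomial. Then $\int x^jd\nu_k=1\{j=k\}$ for $j\le3N$. The product formula for Lagrange polynomials bounds the total variation of $\nu_k$ by $\{2e(1+R_2)/R_2\}^{3N}$. Define

$$
\nu=\sum_\beta\beta!\,T_\beta\;\nu_{\beta_0}\otimes\cdots\otimes\nu_{\beta_m}.
$$

This signed measure in $b=(b_0,b_W)$ has the following properties.

- Its total variation $\bar\nu$ is at most $C^NN^{N/2}$.
- Its moments are $\int b^\beta d\nu=\beta!\,T_\beta$ for $|\beta|\le3N$. In particular, $\int b_0\,d\nu=1$.
- Its marginal on $b_W$ is zero, because $\nu_k$ has total mass zero for $k\ge1$.

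Expand $\phi_\Sigma(x-b)/\phi_\Sigma(x)$ in powers of $b$. The part of degree $j$ has squared norm $(b'\Sigma^{-1}b)^j/j!$. After integration against $\nu$, the parts of degree at most $3N$ sum to $s_N$. Thus, for large $N$,

$$
\big\|(\phi_\Sigma*\nu)/\phi_\Sigma-s_N\big\|\le\bar\nu\sum_{j>3N}\frac{C^j}{\sqrt{j!}}\le C^NN^{-N}.
$$

Put $\chi(y)=\int_{w>0}(\phi_\Sigma*\nu)\,dw$ and $p_0(y)=\int_{w>0}\phi_\Sigma\,dw$. By (A.9) and the Cauchy–Schwarz inequality,

$$
\int\frac{\chi^2}{p_0}\,dy\le\big\|(\phi_\Sigma*\nu)/\phi_\Sigma-s\big\|^2\le Ce^{-2c_1N}.\tag{A.10}
$$

*Two hypotheses.* For $0<\theta\le1/(2\bar\nu)$, define the probability measures

$$
\pi_0=(1-\theta\bar\nu)\,\delta_0+\theta|\nu|,\qquad\pi_1=\pi_0+\theta\nu,
$$

where $\delta_0$ is the point mass at the origin. Keep the control arm fixed. In the treated arm, draw $b$ from $\pi_0$ or $\pi_1$. Let $b_0$ be the heterogeneity in the wage at firm $d$, let $b_W$ determine the heterogeneity in utilities, and give the other wages no heterogeneity. If $R_2$ is small enough, both models belong to $\mathcal P(\Omega,R)$. Their values of $\mathrm{CDE}(d)$ differ by $\theta$.

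The two measures have the same marginal on $b_W$. The observed distributions therefore agree on the event $D\ne d$. On the event $D=d$, the subdensities differ by $\theta\chi$, and the subdensity under $\pi_0$ is at least $p_0/2$. By (A.10), the chi-square divergence for one observation is at most $C\theta^2e^{-2c_1N}$.

Take

$$
N=\Big\lfloor\frac{\log n}{2\log\log n}\Big\rfloor,\qquad\theta=c_2\,n^{-1/2}e^{c_1N},
$$

with $c_2>0$ small enough that this divergence is at most $1/(4n)$. Since $N^{N/2}\le n^{1/4}$, we have $\theta\bar\nu\le n^{-1/4+o(1)}$, so this $\theta$ is admissible for large $n$.

The chi-square divergence between the two samples is then at most $e^{1/4}-1$, and their total variation distance is below $1/2$. By Le Cam's two-point argument, every estimator has risk at least $\theta/4$ under one of the two models. This proves the lower bound. ∎
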